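\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\real{\mathbb{R}}
\newcommand\Rp{\real_+}
\newcommand\creal{\overline{\real}_+}
\newcommand\Lform{\mathcal L}
\newcommand\one{\mathbf 1}
\newcommand\Pred{\mathbb{P}}
\newcommand\Nature{{\mathtt{P}}}
\newcommand\AN{{\mathtt{AP}}}
\newcommand\DN{{\mathtt{DP}}}
\newcommand\ADN{{\mathtt{ADP}}}
\newcommand\Hoare{\mathcal H}
\newcommand\Smyth{\mathcal Q}
\newcommand\Plotkin{\mathcal P\ell}
\newcommand\upc{\mathop{\uparrow}\nolimits}
\newcommand\conv{\mathop{\mathrm{conv}}\nolimits}

\title{A Short Proof of the Isomorphism Theorems\\
  between Models of Mixed Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

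\begin{document}
\maketitle

\begin{abstract}
  Goubault-Larrecq proved that the powercone models and the prevision
  models of mixed non-deterministic and probabilistic choice are
  homeomorphic.  We give a short proof of this in all cases: angelic,
  demonic and erratic; unbounded, subnormalized and normalized.
  Separation in $\real^n$ shows that powercones embed into previsions
  over every topological space, and Keimel's Separation Theorem shows
  that the embeddings are onto.  The Schr\"oder-Simpson Theorem,
  stable compactness and measure theory are not needed.  The proof
  also removes the compactness assumption from the normalized erratic
  case.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that a program tosses coins, and also leaves some decisions to
its environment.  Its semantics then calls for a model of \emph{mixed
  choice} over a topological space $X$ of outcomes.  Two families of
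such models concern us here.
\begin{enumerate}
\item In the \emph{powercone models}
  \citep{Mislove00,MM01,TKP09}, a computation denotes a convex set $E$
  of continuous valuations on $X$.  That set is closed, compact
  saturated, or a lens, according to whether non-determinism is
  angelic, demonic, or erratic.
\item In the \emph{prevision models} \citep{GL07,KP09}, it denotes a
  functional that assigns an expected payoff to each lower
  semicontinuous function on $X$.  That functional is sublinear in the
  angelic case and superlinear in the demonic case.  The erratic case
  uses one of each kind.
\end{enumerate}
A map $r$ leads from the first family to the second: it takes the
supremum, or the infimum, of the integrals against the members of $E$.
For continuous dcpos, $r$ was shown to be an isomorphism in
\citep{GL08,KP09,KP17}.  The general topological result is due to
\citet{GL17}, whose normalized angelic case was later repaired.  Our
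reference is the revised version \citep[Theorems~4.11, 4.15, 4.17 and
Proposition~4.8]{GL24a}.

The proof given there has three stages.  It builds a right inverse $s$
of $r$, using stable compactness, Minkowski functionals, and the
extension of valuations to measures.  It then shows that $s$ is
continuous.  Finally, it derives the injectivity of $r$ from the
Schr\"oder-Simpson Theorem, for unbounded valuations first, and
transfers it to the other cases.  The second stage was shortened in
\cite[Lemmas~4.6 and~6.3]{GL24b}.  We know of no other proof at this
level of generality, and recent work still relies on this one
\citep{GL26}.

Our proof goes in the opposite order, and rests on two observations.
The first is that, for convex sets $E$, one can read off from $r(E)$
which subbasic open sets contain $E$.  This only involves finitely
many test functions at a time, so it is a matter of separating convex
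sets in $\real^n$.  It shows at once that $r$ is a topological
embedding, for every $X$ and every normalization, and thereby replaces
the second and third stages.  Only surjectivity remains.  The second
observation is that a single application of Keimel's Separation
Theorem tells exactly which families of subbasic open sets cover
$s(F)$, when $F$ is superlinear.  The empty family gives
non-emptiness, singletons give $r(s(F))=F$, and arbitrary families
give compactness.  This settles the demonic case and half of the
erratic case.

Several ingredients come from earlier work.  Item~(a) of
Lemma~\ref{lemma:alt} is Lemma~2.5 of \citet{Keimel15}, where it is a
step towards the Schr\"oder-Simpson Theorem.  Formula~(\ref{eq:box})
is the counterpart for $r$ of a formula for $s$ that is derived from a
minimax theorem in \cite[Lemma~4.6]{GL24b}, and
formula~(\ref{eq:diamond}) is implicit in the proof of
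\cite[Lemma~3.9]{GL24a}.  The compactness of $s(F)$ is akin to the
Banach-Alaoglu theorem of \citet{Plotkin06}, and Alexander's Subbase
Lemma already appears in \cite[Lemma~3.16]{GL24a}.  Our use of
Walley's condition descends from \cite[Lemma~5.1]{KP09}.  In the
normalized angelic case, we keep the case distinction of
\citet{GL24a}, his increasing sequence of compact convex sets, and his
passage to an ambient locally compact space.  What changes there is
that a formula handles compact spaces, and that no measure is
constructed.  None of the results mentioned in this paragraph is
assumed below.

\paragraph{\em Outline.}
Section~\ref{sec:prelim} gives the definitions and states the standard
results that we use.  Section~\ref{sec:embed} shows that $r$ is an
embedding, and Section~\ref{sec:iso} shows that it is onto.
Section~\ref{sec:conc} has some closing remarks.

\section{Preliminaries}
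\label{sec:prelim}

\paragraph{\em Topology.}
See \citet{GHKLMS03} for background.  Compactness does not include any
separation axiom.  By Alexander's Subbase Lemma, it can be tested on
covers by subbasic open sets.  We write $\upc A$ for the upward
closure of $A$ in the specialization preorder, and $A$ is
\emph{saturated} if $A=\upc A$.  Let $\creal=[0,\infty]$, with
$0\cdot\infty=0$.  A lower semicontinuous map to $\creal$ attains its
minimum on each non-empty compact set.

In a locally compact space, each open set is the directed union of the
interiors of its compact saturated subsets.  Sober spaces are
\emph{well-filtered}: an open set that contains the intersection of a
filtered family of compact saturated sets contains one of them
\citep[Theorem~II-1.21]{GHKLMS03}.  A space is \emph{LCS-complete} if
it is homeomorphic to a $G_\delta$ subspace of a locally compact sober
space.

\paragraph{\em Cones.}
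A \emph{cone} is a commutative monoid with a scalar multiplication by
$\Rp$, subject to the usual laws.  A cone with a $T_0$ topology is
\emph{semitopological}, resp.\ \emph{topological}, if both operations
are separately, resp.\ jointly, continuous; here $\Rp$ has the Scott
topology.  It is \emph{locally convex}, resp.\ \emph{locally
  convex-compact}, if each point has a base of convex open, resp.\
convex compact, neighborhoods.  Its addition is \emph{almost open} if
$\upc(U+V)$ is open whenever $U$ and $V$ are.

Let $\conv$ denote convex hull, and
$\Delta_n=\{a\in\Rp^n\mid\sum_i a_i=1\}$, with its usual compact
topology.  In a topological cone, the convex hull of a finite union of
non-empty compact convex sets $K_1,\dots,K_n$ is compact, being a
continuous image of $\Delta_n\times K_1\times\dots\times K_n$.

A positively homogeneous map $f$ from a cone to $\creal$ is
\emph{sublinear}, \emph{superlinear}, or \emph{linear} if $f(x+y)$ is
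always $\leq$, $\geq$, or $=$ to $f(x)+f(y)$, respectively.  We write
$\{f>1\}$ for $\{x\mid f(x)>1\}$, and $\{f\leq1\}$ for its complement.
The former is convex if $f$ is superlinear.  The latter contains $0$,
and is convex if $f$ is sublinear.  For positively homogeneous $f$ and
$g$, rescaling shows that
\begin{equation}
  \label{eq:hom}
  f\leq g \quad\Longleftrightarrow\quad \{f>1\}\subseteq\{g>1\}.
\end{equation}
We use this freely.  The only form of the Hahn-Banach theorem that we
need outside $\real^n$ is the following.

\begin{theorem}[Separation; {\citealp[Theorem~9.1]{Keimel08}}]
  \label{thm:sep}
  Let $A$ be a non-empty convex subset of a semitopological cone, and
  $U$ be a convex open subset disjoint from $A$.  Some lower
  semicontinuous linear map $G$ to $\creal$ satisfies $G\leq1$ on $A$
  and $G>1$ on $U$.
\end{theorem}

The lower semicontinuous maps from a space $X$ to $\creal$ form a
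semitopological cone $\Lform X$, under the Scott topology of the
pointwise order.  It contains the constant map $\one$ and the
characteristic map $\chi_U$ of each open set $U$.  If $X$ is locally
compact, or just core-compact, then $\Lform X$ is a continuous lattice
\citep[Proposition~II-4.6]{GHKLMS03}, hence a locally convex, locally
convex-compact topological cone \citep[Lemma~6.12]{Keimel08}.

\paragraph{\em Previsions, Forks.}
A \emph{prevision} on $X$ is a positively homogeneous,
Scott-continuous map $F\colon\Lform X\to\creal$.  It is a \emph{Hoare}
prevision if sublinear, and a \emph{Smyth} prevision if superlinear.
Linear previsions are the integration functionals of continuous
valuations \citep[Satz~4.16]{Tix95}, and we work with the functionals
throughout.  A prevision $F$ is \emph{subnormalized} if
$F(t\one+h)\leq t+F(h)$ for all $t\in\Rp$ and $h\in\Lform X$, and
\emph{normalized} if equality always holds.  For linear $F$, this
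means $F(\one)\leq1$, resp.\ $F(\one)=1$.  A \emph{fork} consists of a
Smyth prevision $F^-$ and a Hoare prevision $F^+$ that obey
\emph{Walley's condition}
\[
  F^-(h+k)\leq F^-(h)+F^+(k)\leq F^+(h+k)\qquad(h,k\in\Lform X).
\]
This implies $F^-\leq F^+$.  A fork is (sub)normalized if both
components are.

From now on, $\bullet$ is any of three superscripts: none,
``$\leq1$'' for subnormalized, or ``$1$'' for normalized.  The spaces
of linear previsions, Hoare previsions, Smyth previsions and forks are
written $\Pred^\bullet_\Nature(X)$, $\Pred^\bullet_\AN(X)$,
$\Pred^\bullet_\DN(X)$ and $\Pred^\bullet_\ADN(X)$.  The first three
have the \emph{weak topology}, with subbasic open sets
$[h>1]=\{F\mid F(h)>1\}$, $h\in\Lform X$.  The last one is a subspace
of $\Pred^\bullet_\DN(X)\times\Pred^\bullet_\AN(X)$.  All are ordered
pointwise, and this is their specialization order.  We abbreviate
$\Pred^\bullet_\Nature(X)$ as $D$.  It is a convex subset of the cone
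$\Pred_\Nature(X)$.

\paragraph{\em Powercones.}
For $V$ open in $D$, let $\Diamond V$ collect the sets that meet $V$,
and $\Box V$ those that are included in $V$.  We consider three
spaces:
\begin{itemize}
\item $\Hoare(D)$, the non-empty closed subsets of $D$, with the
  topology generated by the sets $\Diamond V$;
\item $\Smyth(D)$, the non-empty compact saturated subsets, with the
  topology generated by the sets $\Box V$;
\item $\Plotkin(D)$, the \emph{lenses}, namely the non-empty
  intersections of a compact saturated set with a closed set, with the
  topology generated by both.
\end{itemize}
A lens $L$ is compact, and is the intersection of $\upc L$ with the
closure of $L$.  All three spaces are $T_0$, and we order them by
specialization.  This is inclusion, reverse inclusion, and the
topological Egli-Milner order, respectively.  The \emph{powercones}
$\Hoare^{cvx}(D)$, $\Smyth^{cvx}(D)$ and $\Plotkin^{cvx}(D)$ are the
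subspaces of convex sets.

\section{Embedding Powercones into Previsions}
\label{sec:embed}

In this section, $X$ is an arbitrary topological space.

\begin{definition}
  For a non-empty set $E$ of linear previsions, let
  \[
    r_\AN(E)(h)=\sup_{G\in E}G(h),\qquad
    r_\DN(E)(h)=\inf_{G\in E}G(h),
  \]
  and $r_\ADN(E)=(r_\DN(E),r_\AN(E))$.  In the other direction, let
  \[
    s^\bullet_\AN(F)=\{G\in D\mid G\leq F\},\qquad
    s^\bullet_\DN(F)=\{G\in D\mid F\leq G\},
  \]
  and
  $s^\bullet_\ADN(F^-,F^+)=s^\bullet_\DN(F^-)\cap s^\bullet_\AN(F^+)$.
\end{definition}

\begin{lemma}
  \label{lemma:r}
  The maps $r_\AN\colon\Hoare(D)\to\Pred^\bullet_\AN(X)$,
  $r_\DN\colon\Smyth(D)\to\Pred^\bullet_\DN(X)$ and
  $r_\ADN\colon\Plotkin(D)\to\Pred^\bullet_\ADN(X)$ are well defined
  and continuous.
\end{lemma}
\begin{proof}
  Let $E\subseteq D$ be non-empty, $F^+=r_\AN(E)$ and $F^-=r_\DN(E)$.
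  Then $F^+$ is sublinear and Scott-continuous, $F^-$ is superlinear
  and monotonic, and both inherit (sub)normalization.  If $E$ is
  compact, the infimum is attained, so $F^-(h)>1$ if and only if
  $E\subseteq[h>1]$.  As $h\mapsto[h>1]$ sends directed suprema to
  directed unions, $\{F^->1\}$ is Scott-open, and $F^-$ is
  Scott-continuous.  For $G\in E$,
  \[
    F^-(h)+G(k)\leq G(h+k)\leq G(h)+F^+(k).
  \]
  Walley's condition follows by taking suprema over $G$ in the first
  inequality and infima in the second.  Finally, the inverse images of
  $[h>1]$ by $r_\AN$ and $r_\DN$ are $\Diamond[h>1]$ and $\Box[h>1]$.
\end{proof}

For convex sets, finitely many linear tests can be merged into one.

\begin{lemma}
  \label{lemma:alt}
  Let $E$ be a non-empty convex subset of a cone, and $f_1,\dots,f_n$
  ($n\geq1$) be linear maps from that cone to $\creal$.  For
  $a\in\Delta_n$, let $f_a=\sum_i a_if_i$.
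  \begin{itemize}
  \item[(a)] $E$ meets $\bigcap_i\{f_i>1\}$ if and only if it meets
    $\{f_a>1\}$ for every $a\in\Delta_n$.
  \item[(b)] Assume that $E$ is compact in a topology that makes each
    $f_i$ lower semicontinuous.  Then $E\subseteq\bigcup_i\{f_i>1\}$
    if and only if $E\subseteq\{f_a>1\}$ for some $a\in\Delta_n$.
  \end{itemize}
\end{lemma}
\begin{proof}
  If a convex set $Z\subseteq\real^n$ misses $(c,\infty)^n$, then some
  $a\in\Delta_n$ satisfies $\sum_i a_iz_i\leq c$ for all $z\in Z$.
  This is clear if $Z$ is empty.  Otherwise, separate the two sets by
  a non-zero linear form.  That form is bounded from below on
  $(c,\infty)^n$, so its coefficients are non-negative, and we can
  scale them to sum to $1$.

  (a) The ``only if'' part is clear.  If $E$ misses
  $\bigcap_i\{f_i>1\}$, then the convex set
  $Z=\{z\in\real^n\mid\exists x\in E,\ \forall i,\ z_i\leq f_i(x)\}$
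  misses $(1,\infty)^n$.  We obtain $a\in\Delta_n$ such that
  $\sum_i a_i\min(f_i(x),N)\leq1$ for all $x\in E$ and $N\in\Rp$.
  Hence $f_a\leq1$ on $E$.

  (b) The ``if'' part is clear.  Conversely, $\max_i f_i$ attains its
  minimum on $E$, so $\max_i f_i\geq c$ on $E$ for some real $c>1$.
  Let $E'$ be the convex set of points of $E$ where every $f_i$ is
  finite.  The set $\{(-f_1(x),\dots,-f_n(x))\mid x\in E'\}$ is convex
  and misses $(-c,\infty)^n$, so $f_a\geq c$ on $E'$ for some
  $a\in\Delta_n$.  Pick $t\in(1/c,1)$, and define $b\in\Delta_n$ by
  $b_i=ta_i+(1-t)/n$.  Then $f_b\geq tc>1$ on $E'$, and $f_b=\infty$
  on the rest of $E$, since every $b_i$ is positive.
\end{proof}

\begin{proposition}[Embedding]
  \label{prop:embed}
  For every space $X$, the maps $r_\AN$, $r_\DN$ and $r_\ADN$ restrict
  to topological embeddings of $\Hoare^{cvx}(D)$, $\Smyth^{cvx}(D)$
  and $\Plotkin^{cvx}(D)$, respectively.
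\end{proposition}
\begin{proof}
  Let $h_1,\dots,h_n\in\Lform X$ with $n\geq1$, and let
  $h_a=\sum_i a_ih_i$ for $a\in\Delta_n$.  Apply
  Lemma~\ref{lemma:alt} to the maps $G\mapsto G(h_i)$.  For every
  non-empty convex $E\subseteq D$, assumed compact in~(\ref{eq:box}),
  we obtain:
  \begin{align}
    \label{eq:diamond}
    E\in\Diamond\bigcap_{i=1}^n[h_i>1]
    &\quad\Longleftrightarrow\quad
      r_\AN(E)\in\bigcap_{a\in\Delta_n}[h_a>1],\\
    \label{eq:box}
    E\in\Box\bigcup_{i=1}^n[h_i>1]
    &\quad\Longleftrightarrow\quad
      r_\DN(E)\in\bigcup_{a\in\Delta_n}[h_a>1].
  \end{align}

  The sets on the left generate the topologies of the powercones.  For
  $\Diamond$, this is because it commutes with unions.  For $\Box$, a
  compact subset of an open set $V$ is covered by finitely many basic
  open subsets of $V$.  By distributivity, their union is a finite
  intersection of finite unions of sets $[h>1]$, and $\Box$ commutes
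  with finite intersections.

  The sets on the right are open.  This needs an argument only for
  $O=\bigcap_a[h_a>1]$.  Let $F\in O$.  For each $a\in\Delta_n$, pick
  $t_a\in(0,1)$ such that $F(t_ah_a)>1$.  The set
  $N_a=\{b\in\Delta_n\mid\forall i,\ b_i\geq t_aa_i\}$ is a
  neighborhood of $a$ in $\Delta_n$, so
  $\Delta_n=\bigcup_{a\in S}N_a$ for some finite set $S$.  For
  $b\in N_a$, we have $h_b\geq t_ah_a$.  Therefore
  $\bigcap_{a\in S}[t_ah_a>1]$ is an open neighborhood of $F$ inside
  $O$.

  Hence each of the three maps is continuous, and every open subset of
  its domain is the inverse image of an open set.  The domains are
  $T_0$, so the maps are injective, and are embeddings.
\end{proof}

\section{The Isomorphisms}
\label{sec:iso}

By Proposition~\ref{prop:embed}, $r$ is a homeomorphism with inverse
$s$ as soon as, for each prevision or fork $F$,
\begin{center}
  $s(F)$ belongs to the relevant powercone, and $r(s(F))=F$.
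\end{center}
It is then an isomorphism for the specialization orders as well.  Note
that $s(F)$ is always convex, that $s^\bullet_\DN(F)$ is saturated,
and that $s^\bullet_\AN(F)$ is closed, being the complement of the
union of the sets $[h>1]$ with $F(h)\leq1$.

\subsection{The Angelic Case}

\begin{definition}
  \label{defn:friendly}
  When $\bullet$ is none or ``$\leq1$'', a space $X$ is
  \emph{$\AN_\bullet$-friendly} if $\Lform X$ is locally convex.  It
  is \emph{$\AN_1$-friendly} if one of the following holds:
  \begin{enumerate}
  \item $X$ is compact and $\Lform X$ is locally convex;
  \item $\Lform X$ is a locally convex, locally convex-compact
    topological cone;
  \item $X$ is LCS-complete.
  \end{enumerate}
\end{definition}
This is the definition of \citet{GL24a}, except that we do not ask
$\Lform X$ to be sober in condition~2.  Core-compact spaces are
$\AN_\bullet$-friendly for every $\bullet$, by
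Section~\ref{sec:prelim}.  So are LCS-complete spaces, by
\cite[Lemmas~13.2 and~13.6]{dBGLJL19}.

\begin{lemma}
  \label{lemma:below}
  Let $F$ be a Hoare prevision on $X$.  For every convex open set
  $U\subseteq\{F>1\}$, some linear prevision $G\leq F$ satisfies $G>1$
  on $U$.  In particular, if $\Lform X$ is locally convex and
  $F(h)>1$, some linear prevision $G\leq F$ satisfies $G(h)>1$.
\end{lemma}
\begin{proof}
  Apply Theorem~\ref{thm:sep} to $\{F\leq1\}$ and $U$, then
  use~(\ref{eq:hom}).
\end{proof}

This is enough unless $\bullet$ is ``$1$''.  The next two lemmata
serve only to obtain a normalized $G$ under conditions~2 and~3.

\begin{lemma}
  \label{lemma:chain}
  Let $\Lform Y$ be a locally convex, locally convex-compact
  topological cone, $F$ be a Hoare prevision on $Y$, and
  $h\in W=\{F>1\}$.  Let $g_1,g_2,\dots\in\Lform Y$ be such that
  $tg_n+(1-t)k\in W$ for all $n$, $k\in W$ and $t\in[0,1]$.  Then some
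  linear prevision $G\leq F$ satisfies $G(h)>1$, and $G(g_n)>1$ for
  all $n$.
\end{lemma}
\begin{proof}
  We build compact convex sets $K_n\subseteq W$, starting from
  $K_0=\{h\}$, such that the interior of $K_n$ contains
  $K_{n-1}\cup\{g_n\}$.  The set $K=\conv(K_{n-1}\cup\{g_n\})$ is
  compact, convex, and included in $W$.  By Lemma~\ref{lemma:below},
  it is covered by sets $\{G>1\}$ where $G\leq F$ is a linear
  prevision.  By compactness and Lemma~\ref{lemma:alt}(b), a single
  such set contains $K$.  Cover $K$ by the interiors of finitely many
  compact convex subsets of that set $\{G>1\}$, and let $K_n$ be the
  convex hull of their union.  Then
  $K_n\subseteq\{G>1\}\subseteq W$, as required.

  Now $\bigcup_nK_n$ is a convex open subset of $W$ that contains $h$
  and every $g_n$.  Apply Lemma~\ref{lemma:below} to it.
\end{proof}

If $X$ is a subspace of $Y$, each $h\in\Lform X$ extends to a map
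$h^*\in\Lform Y$ that depends monotonically on $h$.  Explicitly,
$h^*(y)=\sup_U\inf_{x\in U\cap X}h(x)$, where $U$ ranges over the open
neighborhoods of $y$.

\begin{lemma}
  \label{lemma:descent}
  Let $X=\bigcap_{n\geq1}V_n$, where each $V_n$ is open in a locally
  compact sober space $Y$.  Let $G'$ be a linear prevision on $Y$ with
  $G'(\chi_{V_n})=G'(\one)=1$ for all $n$.  Then $G(h)=G'(h^*)$
  defines a normalized linear prevision on $X$.
\end{lemma}
\begin{proof}
  Write $\nu(U)$ for $G'(\chi_U)$.  For $U$ open in $Y$, the
  inequality $\chi_U+\chi_{V_n}\leq\chi_{U\cap V_n}+\one$ gives
  $\nu(U\cap V_n)=\nu(U)$.  We claim that $\nu(U)\leq\nu(U')$ whenever
  $U$ and $U'$ are open and $U\cap X\subseteq U'$.

  Let $c<\nu(U)$ and $U_1=U$.  Given an open set $U_n$ with
  $\nu(U_n)>c$, we have $\nu(U_n\cap V_n)>c$.  By local compactness
  and Scott-continuity, there is a compact saturated set
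  $Q_n\subseteq U_n\cap V_n$ whose interior $U_{n+1}$ satisfies
  $\nu(U_{n+1})>c$.  The sets $Q_n$ decrease, and their intersection
  lies in $U\cap X\subseteq U'$.  By well-filteredness, some $Q_n$
  lies in $U'$, so $\nu(U')\geq\nu(U_{n+1})>c$.  The claim follows.

  Each $k\in\Lform Y$ is the supremum of the increasing sequence of
  maps $2^{-m}\sum_{j=1}^{m2^m}\chi_{\{k>j2^{-m}\}}$.  By the claim,
  $G'(k)$ therefore depends only on the restriction $k|_X$.  The maps
  $\one$, $th^*$, $h_1^*+h_2^*$ and $\sup_i h_i^*$ restrict to $\one$,
  $th$, $h_1+h_2$ and $\sup_i h_i$, and the family $(h_i^*)_i$ is
  directed if $(h_i)_i$ is.  Hence $G$ is normalized, linear and
  Scott-continuous.
\end{proof}

\begin{lemma}
  \label{lemma:angel}
  Let $X$ be $\AN_\bullet$-friendly, $F\in\Pred^\bullet_\AN(X)$, and
  $F(h)>1$.  Some $G\in s^\bullet_\AN(F)$ satisfies $G(h)>1$.
\end{lemma}
\begin{proof}
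  If $\bullet$ is none or ``$\leq1$'', use Lemma~\ref{lemma:below},
  noting that $G(\one)\leq F(\one)$.  Now let $F$ be normalized.  This
  forces $X$ to be non-empty.

  \emph{Condition 1.}  Lemma~\ref{lemma:below} yields a linear
  prevision $G_0\leq F$ with $G_0(h)>1$.  We put its missing mass at
  the minimum of the argument:
  \[
    q(k)=G_0(k)+(1-G_0(\one))\min_{x\in X}k(x).
  \]
  Since $X$ is compact, $q$ is a Smyth prevision.  For every
  $t\in\Rp$ with $t\one\leq k$,
  \[
    G_0(k)+(1-G_0(\one))t=G_0(k-t\one)+t\leq F(k-t\one)+t=F(k),
  \]
  so $q\leq F$.  Applied to $\{q>1\}$, Lemma~\ref{lemma:below} gives a
  linear prevision $G$ with $q\leq G\leq F$.  Then $G(h)>1$, and
  $G(\one)=1$ because $q(\one)=F(\one)=1$.

  \emph{Conditions 2 and 3.}  Under condition~2, let $Y=V_n=X$.  Under
  condition~3, write $X$ as the intersection of open subsets
  $V_1\supseteq V_2\supseteq\cdots$ of a locally compact sober space
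  $Y$.  In both cases, $\Lform Y$ is as required in
  Lemma~\ref{lemma:chain}.  Define a Hoare prevision on $Y$ by
  $F'(k)=F(k|_X)$, and let $g_n=(1+1/n)\chi_{V_n}$.  If $F'(k)>1$ and
  $t\in[0,1]$, normalization gives
  \[
    F'(tg_n+(1-t)k)=t(1+1/n)+(1-t)F'(k)>1.
  \]
  By Lemma~\ref{lemma:chain}, some linear prevision $G'\leq F'$
  satisfies $G'(h^*)>1$, and $G'(g_n)>1$ for all $n$.  For $n\geq m$,
  we have
  $1\geq G'(\one)\geq G'(\chi_{V_m})\geq G'(\chi_{V_n})>n/(n+1)$.
  Hence $G'(\chi_{V_m})=G'(\one)=1$ for all $m$.  Take $G=G'$ under
  condition~2, and the prevision $G$ of Lemma~\ref{lemma:descent}
  under condition~3.
\end{proof}

\begin{theorem}[Isomorphism, Angelic Cases]
  \label{thm:angel}
  If $X$ is $\AN_\bullet$-friendly, then
  $r_\AN\colon\Hoare^{cvx}(\Pred^\bullet_\Nature(X))\to\Pred^\bullet_\AN(X)$
  is a homeomorphism and an order-isomorphism, with inverse
  $s^\bullet_\AN$.
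\end{theorem}
\begin{proof}
  Let $F\in\Pred^\bullet_\AN(X)$.  The closed convex set
  $s^\bullet_\AN(F)$ is non-empty: use Lemma~\ref{lemma:angel} with
  $h=2\cdot\one$ if $\bullet$ is ``$1$'', and the zero prevision
  otherwise.  Clearly $r_\AN(s^\bullet_\AN(F))\leq F$.  The reverse
  inequality follows from Lemma~\ref{lemma:angel}
  and~(\ref{eq:hom}).
\end{proof}

\subsection{The Demonic Case}

The set $B$ in the next lemma encodes an upper constraint.  It will
express (sub)normalization here, and domination by $F^+$ in the
erratic case.

\begin{lemma}
  \label{lemma:cover}
  Let $F$ be a Smyth prevision on a space $X$, and $B$ be a non-empty
  convex subset of $\Lform X$.  Assume that
  \begin{equation}
    \label{eq:B}
    F(tb+(1-t)k)\leq1
    \quad\text{for all $b\in B$, $k\in\{F\leq1\}$ and $t\in[0,1]$.}
  \end{equation}
  Then
  $E=\{G\in\Pred_\Nature(X)\mid F\leq G,\text{ and $G\leq1$ on $B$}\}$
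  is non-empty and compact, and $r_\DN(E)=F$.
\end{lemma}
\begin{proof}
  We show that, for every subset $H$ of $\Lform X$,
  \begin{equation}
    \label{eq:cover}
    E\subseteq\bigcup_{h\in H}[h>1]
    \quad\Longleftrightarrow\quad
    \conv H\text{ meets }\{F>1\}.
  \end{equation}
  Suppose that $F(\sum_i a_ih_i)>1$, where $a\in\Delta_n$ and
  $h_1,\dots,h_n\in H$.  Each $G\in E$ then satisfies
  $\sum_i a_iG(h_i)>1$, so the finitely many sets $[h_i>1]$ already
  cover $E$.  Suppose instead that $F\leq1$ on $\conv H$.
  By~(\ref{eq:B}), $F\leq1$ on $A=\conv(B\cup H)$.
  Theorem~\ref{thm:sep}, applied to $A$ and $\{F>1\}$, gives a linear
  prevision $G\geq F$ with $G\leq1$ on $A$.  This is a point of $E$
  outside $\bigcup_{h\in H}[h>1]$.

  With $H=\emptyset$, (\ref{eq:cover}) says that $E$ is non-empty.
  Our argument also extracts a finite subcover from each subbasic
  cover, so $E$ is compact by Alexander's Subbase Lemma.  With
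  $H=\{h\}$, (\ref{eq:cover}) says that $\min_{G\in E}G(h)>1$ if and
  only if $F(h)>1$.  Hence $r_\DN(E)=F$.
\end{proof}

\begin{theorem}[Isomorphism, Demonic Cases]
  \label{thm:demon}
  For every space $X$,
  $r_\DN\colon\Smyth^{cvx}(\Pred^\bullet_\Nature(X))\to\Pred^\bullet_\DN(X)$
  is a homeomorphism and an order-isomorphism, with inverse
  $s^\bullet_\DN$.
\end{theorem}
\begin{proof}
  Let $F\in\Pred^\bullet_\DN(X)$.  If $\bullet$ is none, apply
  Lemma~\ref{lemma:cover} with $B=\{0\}$.  Otherwise, apply it with
  $B=\{\one\}$; condition~(\ref{eq:B}) holds because
  $F(t\one+(1-t)k)\leq t+(1-t)F(k)$.  In all cases
  $E=s^\bullet_\DN(F)$.  When $\bullet$ is ``$1$'', this uses the fact
  that $G(\one)\geq F(\one)=1$ for $G\in E$.
\end{proof}

\subsection{The Erratic Case}

Each half of Walley's condition yields one half of $r(s(F))=F$.

\begin{theorem}[Isomorphism, Erratic Cases]
  \label{thm:erratic}
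  If $\Lform X$ is locally convex and its addition is almost open,
  then
  $r_\ADN\colon\Plotkin^{cvx}(\Pred^\bullet_\Nature(X))\to\Pred^\bullet_\ADN(X)$
  is a homeomorphism and an order-isomorphism, with inverse
  $s^\bullet_\ADN$.
\end{theorem}
\begin{proof}
  Let $(F^-,F^+)\in\Pred^\bullet_\ADN(X)$ and
  $E=s^\bullet_\ADN(F^-,F^+)$.  Every linear prevision between $F^-$
  and $F^+$ belongs to $D$, as one sees by evaluating at $\one$.  So
  $E$ is the set of Lemma~\ref{lemma:cover} for $F=F^-$ and
  $B=\{F^+\leq1\}$.  Condition~(\ref{eq:B}) holds by the first half of
  Walley's condition:
  \[
    F^-(tb+(1-t)k)\leq tF^+(b)+(1-t)F^-(k).
  \]
  Hence $E$ is non-empty and $r_\DN(E)=F^-$.  Moreover $E$ is a convex
  lens, since $s^\bullet_\DN(F^-)$ is compact saturated by
  Theorem~\ref{thm:demon} and $s^\bullet_\AN(F^+)$ is closed.

  It remains to find, given $h$ with $F^+(h)>1$, some $G\in E$ with
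  $G(h)>1$.  Let $U_0\subseteq\{F^+>1\}$ be a convex open neighborhood
  of $h$, and $U_1=\{F^->1\}$.  The convex set
  \[
    U=\upc\conv(U_0\cup U_1)
    =U_0\cup U_1\cup\bigcup_{0<t<1}\upc\bigl(tU_0+(1-t)U_1\bigr)
  \]
  is open, because addition is almost open and multiplication by a
  positive scalar is a homeomorphism.  It is included in $\{F^+>1\}$:
  we have $F^-\leq F^+$, and for $k_0\in U_0$ and $k_1\in U_1$, the
  second half of Walley's condition gives
  \[
    F^+(tk_0+(1-t)k_1)\geq tF^+(k_0)+(1-t)F^-(k_1)>1.
  \]
  By Lemma~\ref{lemma:below}, some linear prevision $G\leq F^+$
  satisfies $G>1$ on $U$.  Then $G(h)>1$, and $F^-\leq G$ since
  $U_1\subseteq U$.  Therefore $r_\AN(E)=F^+$.
\end{proof}

The assumption holds for stably locally compact spaces, and more
generally for core-compact, core-coherent spaces: apply
\cite[Proposition~2.28]{TKP09} to the sobrification of $X$, then
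\cite[Lemma~6.14]{Keimel08}.  When $\bullet$ is ``$1$'',
\citet[Theorem~4.17]{GL24a} also requires $X$ to be compact.  We do
not, because the erratic case above does not go through
Theorem~\ref{thm:angel}.

\section{Conclusion}
\label{sec:conc}

Powercones embed into previsions over every space, for a
finite-dimensional reason.  The assumptions of the isomorphism
theorems serve a single purpose, which is to provide large enough
convex open subsets of $\{F>1\}$ when $F$ is sublinear.  The
retractions of \citet[Propositions~3.11, 3.22 and~3.32]{GL24a} are now
corollaries: $r$ is continuous on the whole of $\Hoare(D)$,
$\Smyth(D)$ or $\Plotkin(D)$ by Lemma~\ref{lemma:r}, and $s$ is a
continuous right inverse by Section~\ref{sec:iso}.

The only argument that still splits into cases on $X$ is the
normalized part of Lemma~\ref{lemma:angel}, where it follows
Definition~\ref{defn:friendly}.  We leave open whether local convexity
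of $\Lform X$ alone is enough there.

\end{document}
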